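\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=30mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\rm m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\PSp}{{\rm PSp}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\tr}{{\rm tr}}

\begin{document}

\title{On the fields of definition of finite quasisimple images\\ of triangle groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} Let $(a,b,c)$ be a rigid triple for a simple algebraic group $G$ in characteristic $p>0$. The triangle group $T_{a,b,c}$ is known to have only finitely many quasisimple images $G(p^r)$. We describe these images, with no restriction on $p$. For all simple groups, and for quasisimple groups outside $23$ explicit pairs $(G,(a,b,c))$, we give a formula for $\F_{p^r}$ in terms of the characteristic polynomials of the three generators, and we show that at most two conjugacy classes of generating triples share these polynomials. For every rigid triple we show that $r$ divides an explicit integer, and that this bound is sharp. We also find all $q$ for which $G_2(q)$ is a $(2,4,5)$-group or a $(2,5,5)$-group.

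\section{Introduction}\label{s:intro}

A finite group is called an $(a,b,c)$-group if it is an image of the triangle group
$$T=T_{a,b,c}=\langle x,y,z: x^a=y^b=z^c=xyz=1\rangle.$$
We assume throughout that $a\leq b\leq c$ and $1/a+1/b+1/c<1$. The model for the study of the images of Lie type is the work of Macbeath \cite{Macbeath}. A generating triple of $\SL_2(q)$ is determined by its three traces, and these traces generate $\F_q$. In this paper we extend that statement to the other rigid situations.\\

Let $G$ be a simple algebraic group over $K=\overline{\F}_p$, and let $j_u(G)$ be the largest dimension of a conjugacy class of elements of order dividing $u$. The triple $(a,b,c)$ is \emph{rigid} for $G$ if
$$j_a(G)+j_b(G)+j_c(G)=2\dim G.$$
We write $G(q)$, with $q=p^r$, for a quasisimple group $(G^F)'$, where $F$ is a Steinberg endomorphism. Twisted groups are included.

Marion \cite{Marion} conjectured, at first for triples of primes, that if $(a,b,c)$ is rigid for $G$ then only finitely many groups $G(p^r)$ are $(a,b,c)$-groups. Larsen, Lubotzky and Marion \cite[Theorem 1.7]{LLM} proved this when $p\nmid abcd$, where $d$ is the determinant of the Cartan matrix. Jambor, Litterick and Marion \cite{JLM} proved it for all $p$ when $G$ is adjoint, that is, for the finite simple groups, and left open a list of symplectic cases. Litterick and Martin \cite{LM} then proved the whole conjecture, and its analogue for any number of generators. Their proof bounds the number of images by the number of irreducible components of a representation variety. It does not identify the values of $r$.\\

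To state our first result we need some notation. If $(a,b,c)$ is rigid for $G$ and some $G(q)$ is an $(a,b,c)$-group, then $G$ has type $A$, $C$ or $G_2$ (see \S\ref{s:rigid}). Let $\tilde G$ be the simply connected cover of $G$, let $V$ be its natural module, and put $S=(\tilde G^F)'$. An epimorphism $T\to G(q)$ lifts to elements $x,y,z$ which generate $S$, satisfy $xyz=1$, and have images in $G$ of orders dividing $a,b,c$. We call $(x,y,z)$ a \emph{generating triple}. We put $k=\F_{q^2}$ if $S$ is a unitary group of degree at least $3$, and $k=\F_q$ otherwise. We let $k_0$ be the field generated by the coefficients of the characteristic polynomials of $x$, $y$ and $z$ on $V$.

A generating triple is \emph{special} if $G$ has type $C$, $p\nmid 2ab$, and there are signs $\epsilon,\eta$ such that
\begin{equation}\label{e:special}
\dim\ker(x-\epsilon)+\dim\ker(y-\eta)=\dim V.
\end{equation}
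In this case we put $V_x=(x-\epsilon)V$, $V_y=(y-\eta)V$ and
\begin{equation}\label{e:Delta}
\Delta=\frac{\det(1-\epsilon\eta z)}{\det(1-\epsilon x\,|\,V_x)\,\det(1-\eta y\,|\,V_y)}\in k_0 .
\end{equation}
Finally, a rigid pair $(G,(a,b,c))$ is \emph{exceptional} if $G=\Sp_{2n}(K)$ with $n\geq3$ and $c\leq 2n$. There are $23$ such pairs for each odd $p$, and they form the last column of Table \ref{ta:sp}. None has $G$ adjoint.

\begin{theorem}\label{t:exact}
Let $(a,b,c)$ be rigid for $G$, and suppose that this pair is not exceptional. Let $(x,y,z)$ be a generating triple.
\begin{enumerate}[(i)]
\item If $(x,y,z)$ is not special, then $k=k_0$. The generating triples with the same three characteristic polynomials form a single $\tilde G$-conjugacy class.
\item If $(x,y,z)$ is special, then $k=k_0(\sqrt{\Delta})$. The generating triples with the same three characteristic polynomials form at most two $\tilde G$-conjugacy classes.
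\end{enumerate}
In both parts the generating triples are counted over all $F$ at once.
\end{theorem}

Elements of bounded order have finitely many characteristic polynomials, so Theorem \ref{t:exact} contains the main theorem of \cite{JLM}. In type $A$ it is a consequence of linear rigidity \cite{Katz,SV}, which was applied to the conjecture in \cite{Marion,JLM}. The new cases are those of types $C$ and $G_2$, where the triples are in general not linearly rigid.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
$G$ & not exceptional & exceptional\\
\hline
$\PSp_4$ & $(2,3,c)$, $(3,3,c)$ & \\
$\Sp_4$ & $(2,b,c)$, $b\geq5$ & \\
 & $(3,3,c)$, $(3,4,c)$, $(4,4,c)$, $c\geq5$ & \\
$\Sp_6$ & $(2,5,c)$, $(2,6,c)$, $c\geq7$ & $(3,3,4)$, $(3,4,4)$, $(4,4,4)$\\
$\Sp_8$ & $(2,3,c)$, $c\geq9$ & $(2,4,7)$, $(2,4,8)$,\\
 & & $(2,5,5)$, $(2,5,6)$, $(2,6,6)$\\
$\Sp_{10}$ & $(2,3,c)$, $c\geq11$ & $(2,4,7)$, $(2,4,8)$\\
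$\Sp_{12}$, $\Sp_{14}$ & & $(2,3,9)$, $(2,3,10)$, $(2,4,6)$\\
$\Sp_{16}$, $\Sp_{18}$ & & $(2,3,8)$, $(2,4,5)$\\
$\Sp_{20}$, $\Sp_{24}$, $\Sp_{26}$ & & $(2,3,7)$\\
\hline
\end{tabular}
\caption{Rigid triples for groups of type $C$ in characteristic other than $2$}\label{ta:sp}
\end{table}

Our second result covers every rigid triple.

\begin{theorem}\label{t:bound}
Let $(a,b,c)$ be rigid for $G$. Let $N$ be the $p'$-part of $d\cdot{\rm lcm}(a,b,c)$, and let $e$ be the least positive integer such that $p^e\equiv\pm1 \pmod N$. If $G(p^r)$ is an $(a,b,c)$-group, then $r$ divides $e$.
\end{theorem}

For an exceptional pair it follows that $r$ divides $4$ or $6$. There are infinitely many rigid triples for which $r=e$ occurs for every $p\nmid abc$, and the factor $d$ cannot be omitted (Proposition \ref{p:sharp}).

The rigid triples for $G_2$ are $(2,4,5)$ and $(2,5,5)$. By \cite{LiLM,CL}, the groups $G_2(5^r)$ are images of neither triangle group. We settle every characteristic.

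\begin{theorem}\label{t:g2}
The group $G_2(q)$ is never a $(2,4,5)$-group. It is a $(2,5,5)$-group if and only if $p\notin\{2,3,5,11\}$ and $\F_q=\F_p(\sqrt5)$.
\end{theorem}

We do not know whether the conclusion of Theorem \ref{t:exact}, or a variant of it, holds for the exceptional pairs. Also, outside type $G_2$, we do not list the characteristic polynomials which actually arise from generating triples.\\

For the symplectic groups we lift generating triples to characteristic zero, in a way which also works when $p\mid abc$. There we fix the classes of $x$ and $y$ and let $z$ vary. A cell decomposition, adapted from Mellit \cite{Mellit}, shows that every invariant of $(x,y)$ is a rational function of the square roots of the eigenvalues of $z$. A study of ramification then shows that only the characteristic polynomial of $z$ and $\sqrt\Delta$ are needed. Two earlier results on $\Sp_4$ are related to this. Bogner and Reiter \cite{BR} constructed the rigid tuples in $\Sp_4(\C)$ by middle convolution. For $a=b=3$, the Gr\"obner basis computation in \cite[\S4]{JLM} gives a trace relation with a quadratic factor of discriminant $36\det(1-z)$, in agreement with (\ref{e:Delta}). Our proofs use no machine computation.\\

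The paper is organised as follows. In \S\ref{s:rigid} we recall the classification of rigid triples and some consequences of Scott's inequality. In \S\ref{s:linear} we treat the linearly rigid cases. In \S\ref{s:zero} we study symplectic triples in characteristic zero, and in \S\ref{s:sp} we deduce Theorems \ref{t:exact} and \ref{t:bound} for type $C$ and odd $p$. In \S\ref{s:g2} we treat type $G_2$, which completes the proofs.

\section{Rigid triples}\label{s:rigid}

In this section we collect the preliminary results. We begin with the part of Marion's classification that we need; see also \cite[Theorem 2.2]{JLM}.

\begin{thm}\label{t:class} {\rm \cite[Theorem 9]{MarionVar}.}
If $(a,b,c)$ is rigid for $G$, then one of the following holds.
\begin{enumerate}[(i)]
\item $G$ has type $A$.
\item $p=2$, $G$ has type $C_2$, and $(a,b)=(2,3)$ or $(3,3)$.
\item $p\neq2$, and $(G,(a,b,c))$ is in Table \ref{ta:sp}.
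\item $G$ has type $G_2$, and $(a,b,c)=(2,4,5)$ or $(2,5,5)$.
\item $p\neq 2$, $G$ is ${\rm Spin}_{11}$, ${\rm Spin}_{12}$ or ${\rm HSpin}_{12}$, and $(a,b,c)=(2,3,7)$.
\end{enumerate}
The pairs in Table \ref{ta:sp} are also rigid in characteristic zero.
\end{thm}

In case (v) no $G(q)$ is an $(a,b,c)$-group, by \cite[Proposition 3.2]{Marion}. The Suzuki groups have no elements of order $3$, and the groups ${}^2G_2(q)'$ and $G_2(2)'$ have none of order $5$. So we may ignore all of these groups. We take $S$ in its standard matrix form, which is stable under the automorphisms of $K$.

A \emph{triple} in a group will mean a triple of elements with product $1$. A triple of matrices is \emph{irreducible} if the group it generates is absolutely irreducible. Generating triples are irreducible. If a triple $(g_1,g_2,g_3)$ generates $\Gamma$, and $L$ is a finite-dimensional $\Gamma$-module, then Scott's inequality \cite{Scott} states that
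$$\sum_i{\rm codim}\,L^{g_i}\geq{\rm codim}\,L^\Gamma+{\rm codim}\,(L^*)^\Gamma .$$
The next two lemmas are well known; see \cite{Katz,SV} and \cite{Weil,LM}. They hold over any algebraically closed field.

\begin{lem}\label{l:linear}
An irreducible triple in $\GL_n$ satisfies $\sum\dim g_i^{\GL_n}\geq2n^2-2$. If equality holds, then every triple with the same Jordan forms is conjugate to it.
\end{lem}

\begin{proof}
Apply Scott's inequality to ${\rm End}(V)$. In the case of equality, apply it also to ${\rm Hom}(V,V')$, where $V'$ is the module of the second triple. This gives a nonzero homomorphism $V\to V'$ or $V'\to V$, which must be an isomorphism.
\end{proof}

\begin{lem}\label{l:smooth}
Let the characteristic be different from $2$, and put $\g=\mathfrak{sp}_{2n}$. Let $(g_1,g_2,g_3)$ be a triple in $\Sp_{2n}$ which generates $\Gamma$, and let $C_i$ be the class of $g_i$.
\begin{enumerate}[(i)]
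\item Suppose that $\g^\Gamma=0$, as is the case for an irreducible triple. Then $\sum\dim C_i\geq2\dim\Sp_{2n}$, and the map $(h_1,h_2)\mapsto h_1g_1h_1^{-1}h_2g_2h_2^{-1}$ from $\Sp_{2n}^2$ to $\Sp_{2n}$ is smooth at $(1,1)$.
\item If the triple is irreducible and $\sum\dim C_i=2\dim\Sp_{2n}$, then its orbit is a connected component of the variety $X$ of triples in $C_1\times C_2\times C_3$.
\end{enumerate}
\end{lem}

\begin{proof}
The module $\g$ is self-dual and contains no nonzero scalars. The inequality is therefore Scott's. The differential of the map has image $(1-g_1)\g+g_1(1-g_2)\g$, whose annihilator is $\g^\Gamma$. In (ii) it follows that $X$ is smooth of dimension $\dim\Sp_{2n}$ along the orbit, so the orbit is open. The orbit of an irreducible triple is also closed.
\end{proof}

\begin{lem}\label{l:classes}
In cases (i) and (iii) of Theorem \ref{t:class}, the $\tilde G$-classes of the members of a generating triple are determined by their characteristic polynomials.
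\end{lem}

\begin{proof}
By the two inequalities above, the classes have dimensions exactly $j_a(G)$, $j_b(G)$ and $j_c(G)$. Consider $x$, and let $p^s$ be the $p$-part of $a$. The characteristic polynomial determines the class of the semisimple part of $x$, whose centralizer in $\GL(V)$ or $\Sp(V)$ is a product of general linear and symplectic groups. The order condition on the unipotent part $v$ is just $v^{p^s}=1$. In each factor these elements form the closure of a single class, since the relevant partitions with parts at most $p^s$ have a largest member in the dominance order. As $\dim x^{\tilde G}$ is maximal, $v$ lies in this class. The same applies to $y$ and $z$.
\end{proof}

\begin{lem}\label{l:field}
Let $G$ have type $A$ or $C$. Let $\sigma$ be the Frobenius automorphism of $K$ whose fixed field is a given subfield $k_1$ of $k$. If $\sigma$ maps some generating triple to a conjugate triple, then $k=k_1$.
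\end{lem}

\begin{proof}
The traces of $S$ lie in $k_1$, so it suffices to see that they generate $k$. If $q>p$, a root subgroup $\SL_2(q)$ supplies every element of $\F_q$ as a trace. For ${\rm SU}_n(q)$ with $n\geq3$ the traces do not all lie in $\F_q$, since $V$ is not self-dual.
\end{proof}

\section{Linear rigidity}\label{s:linear}

In this section we prove the following result, and then show that Theorem \ref{t:bound} is sharp.

\begin{prop}\label{p:A}
Theorems \ref{t:exact} and \ref{t:bound} hold in cases (i) and (ii) of Theorem \ref{t:class}.
\end{prop}

\begin{proof}
We claim that a generating triple gives equality in Lemma \ref{l:linear}, and that its Jordan forms are determined by its characteristic polynomials. In type $A$ this follows from rigidity and Lemma \ref{l:classes}.

Let $p=2$ and $\tilde G=\Sp_4(K)$. Suppose that $x$ and $y$ both have order $3$ and both have the eigenvalue $1$. The nondegenerate planes $V_x=(x-1)V$ and $V_y=(y-1)V$ span an invariant subspace, so $V=V_x\oplus V_y$. Hence some quadratic form with the given polarisation restricts to the $x$-invariant form on $V_x$ and to the $y$-invariant form on $V_y$. Since $x$ is trivial on $V_x^\perp$ and $y$ is trivial on $V_y^\perp$, this form is $S$-invariant. But $\Sp_4(q)'$ preserves no such form. So one of $x$ and $y$ has a $\GL_4$-class of dimension at most $8$. The other has a class of dimension at most $10$, and the class of $z$ has dimension at most $12$. Lemma \ref{l:linear} forces equality in all three bounds. Thus $z$ is cyclic, and $x$ has two Jordan blocks of size $2$ if $a=2$. This proves the claim.

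Lemma \ref{l:linear} now gives the uniqueness in Theorem \ref{t:exact}, and Lemma \ref{l:field} then gives $k=k_0$.

The eigenvalues of $x,y,z$ are $N$-th roots of unity, because $|Z(\tilde G)|$ divides $d$. Let $\tau$ raise matrix entries to the power $p^e$, followed by the inverse transpose if $p^e\not\equiv1\pmod N$. Then $\tau$ preserves the three Jordan forms, so it maps the triple to a conjugate triple. If $q>p$, take $g$ in a root subgroup $\SL_2(q)$. Since $\tr(g)=\tr(g^{-1})$, we get $\tr(g)^{p^e}=\tr(g)$. Hence $\F_q\subseteq\F_{p^e}$.
\end{proof}

\begin{prop}\label{p:sharp}
Let $G={\rm PSL}_2(K)$ and $(a,b,c)=(3,3,c)$, where $c\geq12$ is a multiple of $6$ and $p\nmid c$. Then ${\rm PSL}_2(p^e)$ is a $(3,3,c)$-group.
\end{prop}

\begin{proof}
Here $N=2c$, so $\F_{p^e}=\F_p(\zeta+\zeta^{-1})$ where $\zeta$ has order $2c$. By \cite{Macbeath} there is a triple in $\SL_2(p^e)$ with traces $-1$, $-1$, $\zeta+\zeta^{-1}$. It is irreducible because $\zeta^3\neq1$. The subgroup of ${\rm PSL}_2(p^e)$ that it generates has an element of order $c$ and no subgroup of index $2$. By Dickson's classification this subgroup is some ${\rm PSL}_2(q_0)$, and the third trace gives $q_0=p^e$.
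\end{proof}

Every triple is rigid for ${\rm PSL}_2(K)$. For $p\equiv c+1\pmod{2c}$ we get $r=2$ although $p\equiv1\pmod c$. So the factor $d$ in Theorem \ref{t:bound} is needed.

\section{Symplectic triples in characteristic zero}\label{s:zero}

In this section $G=\Sp_{2n}$ in characteristic zero. A semisimple class has \emph{type} $[u,v;m_1,m_2,\dots]$ if the eigenvalues $1$ and $-1$ have multiplicities $2u$ and $2v$ in some order, and the other pairs $\lambda^{\pm1}$ have multiplicities $m_1,m_2,\dots$. We omit zero entries. The centralizer is then $\Sp_{2u}\times\Sp_{2v}\times\prod\GL_{m_j}$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|l|l|l|l|l|}
\hline
$n$ & $C_1$ & $C_2$ & $\dim\Omega_i$ & $\dim\Omega_i^x$ & $\dim\Omega_i^y$\\
\hline
2 & $[1,1;\,]$ & $[\,;1,1]$ & $3,3$ & $1,2$ & $0,0$\\
2 & $[1;1]$ or $[\,;2]$ & $[1;1]$ or $[\,;2]$ & $3,3$ & $1,1$ & $1,1$\\
3 & $[2,1;\,]$ & $[1;1,1]$ or $[\,;2,1]$ & $5,7,6$ & $3,4,4$ & $1,1,1$\\
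4 & $[2,2;\,]$ & $[1;3]$ & $7,11,12,10$ & $3,6,6,6$ & $2,3,4,3$\\
5 & $[3,2;\,]$ & $[2;3]$ or $[1;4]$ & $9,15,18,18,15$ & $5,8,10,10,9$ & $3,5,6,6,5$\\
\hline
\end{tabular}
\caption{Pairs of classes with $\dim C_1+\dim C_2=\dim G+n$}\label{ta:types}
\end{table}

We shall consider the pairs of classes in Table \ref{ta:types}; the last three columns are explained in the proof of Lemma \ref{l:divisor}. Such a pair is \emph{special} if (\ref{e:special}) holds for $x\in C_1$ and $y\in C_2$. The special pairs have types
\begin{equation}\label{e:list}
([1;1],[1;1]),\qquad([2,1;\,],[1;1,1]),\qquad([3,2;\,],[2;3]),
\end{equation}
and in each case the signs $\epsilon,\eta$ are unique. The spaces $V_x$ and $V_y$ are nondegenerate. We let $\delta(x,y)$ be the determinant of the addition map $\Sigma:V_x\oplus V_y\to V$ with respect to symplectic bases. It does not depend on the bases, and it is a $G$-invariant regular function on $C_1\times C_2$. We prove two results.

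\begin{prop}\label{p:two}
Let $C_1,C_2\subset\Sp_{2n}(\C)$ be as in Table \ref{ta:types}. An irreducible triple $(x,y,z)$ with $x\in C_1$ and $y\in C_2$ is determined up to conjugacy by the characteristic polynomial of $z$, together with $\delta(x,y)$ if the pair is special.
\end{prop}

\begin{prop}\label{p:cyc}
Let $(a,b,c)$ be rigid for $\Sp_{2n}(\C)$, and suppose that $m={\rm lcm}(a,b,c)$ is even. The traces of an irreducible representation $T\to\Sp_{2n}(\C)$ lie in the maximal real subfield of $\Q(\zeta_{2m})$, where $\zeta_{2m}$ is a root of unity of order $2m$.
\end{prop}

Both depend on the next lemma. The first two steps of its proof follow Mellit's decomposition of character varieties for $\GL_n$ \cite{Mellit}, which uses that of Deodhar \cite{Deodhar}; see also \cite{Su} for reductive groups. The third step is an elementary case of the decomposition of the Springer sheaf \cite{BM}.

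\begin{lem}\label{l:descent}
Let $L$ be a number field containing $\sqrt{-1}$, or a field containing $\C$. Let $t_1,t_2,t_3\in G(L)$ be diagonal matrices whose entries are squares in $L$, and let $C_1,C_2,C_3$ be their classes. If $\sum\dim C_i=2\dim G$, then ${\rm Gal}(\overline L/L)$ stabilises each $G(\overline L)$-orbit of irreducible triples in $C_1\times C_2\times C_3$.
\end{lem}

\begin{proof}
Fix a prime $\ell$. Call an $L$-variety $Z$ \emph{split} if every composition factor of the Galois module $H_c^*(Z_{\overline L},\Q_\ell)$ is a power of the cyclotomic character. The varieties $\A^i\times\Gm^j$ are split. So is any finite disjoint union of locally closed split subvarieties, by the long exact sequence. We shall show that the variety $X$ of triples in $C_1\times C_2\times C_3$ is split.

Let $D$ be the diagonal torus, $B=DU$ a Borel subgroup and $W$ the Weyl group. Call an element of $D(L)$ \emph{square} if its entries are squares in $L$. The square elements form a $W$-stable subgroup which contains the elements of order $2$. For a simple root $\alpha$ put $P_\alpha(u)=x_\alpha(u)n_\alpha$, in the usual Chevalley notation. The group generated by the $n_\alpha$ meets $D$ in elements of order at most $2$. For a sequence $\mathbf w=(\alpha_1,\dots,\alpha_l)$ of simple roots put $P_{\mathbf w}(\mathbf u)=P_{\alpha_1}(u_1)\cdots P_{\alpha_l}(u_l)$.\\

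\noindent\textbf{Step 1.} \emph{If $t$ is square, then $Z(\mathbf w,t)=\{\mathbf u\in\A^l:P_{\mathbf w}(\mathbf u)\in tU\}$ is split.}

Each partial product lies in $UhU$ for a unique $h\in N_G(D)$. We partition $\A^l$ according to the images $w\in W$ of these elements. Multiply a partial product in $UhU$ by the next factor $P_\alpha(u)$. The result lies in $Uhx_\alpha(v)n_\alpha U$, where $v-u$ is a regular function of the earlier coordinates. We use $v$ as the next coordinate. If $w(\alpha)>0$, then $h$ is replaced by $hn_\alpha$ for every $v$. If $w(\alpha)<0$, then $h$ is replaced by $hn_\alpha$ for $v=0$. For $v\neq0$ it is replaced by $h\alpha^\vee(-v)$, because
$$x_\alpha(v)n_\alpha=x_{-\alpha}(v^{-1})\,\alpha^\vee(-v)\,x_\alpha(-v^{-1}).$$
Hence each nonempty piece of $Z(\mathbf w,t)$ has the form $\A^i\times\varphi^{-1}(t')$, where $t'$ is square and $\varphi:\Gm^j\to D$ is a product of coroots.

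The coroots of $G$ are the vectors $\pm e_i$ and $\pm e_i\pm e_{i'}$ in $\Z^n$. The quotient of $\Z^n$ by any set of these is a sum of copies of $\Z$ and $\Z/2\Z$. So in suitable coordinates $\varphi(v_1,\dots,v_j)=(v_1^{d_1},\dots,v_s^{d_s},1,\dots,1)$, with all exponents equal to $1$ or $2$. The coordinates of $t'$ are squares in $L$. Thus $\varphi^{-1}(t')$ is a disjoint union of copies of $\Gm^{j-s}$ over $L$.\\

\noindent\textbf{Step 2.} \emph{Let $Y_i=\{(g,hB):h^{-1}gh\in t_iU\}$. The subvariety $\tilde X$ of $Y_1\times Y_2\times Y_3$ defined by $g_1g_2g_3=1$ is split.}

The projection of $\tilde X$ to its third flag is trivial over each Bruhat cell. So we may fix this flag to be $B$, and the condition becomes $g_1g_2\in t_3^{-1}U$. For $i=1,2$ we partition $Y_i$ according to the Bruhat cell of $hB$. Let $\mathbf w$ be a reduced word for this cell, and let $\mathbf w'$ be its reverse. The piece is parametrised by
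$$g=P_{\mathbf w}(\mathbf u)\,vt_i\,P_{\mathbf w}(\mathbf u)^{-1},\qquad \mathbf u\in\A^l,\ v\in U.$$
Put $\omega=P_{\mathbf w'}(0)$. Then $t_iP_{\mathbf w}(\mathbf u)^{-1}\in\omega t_i'U$ for a constant square element $t_i'$. Also $v\omega=P_{\mathbf w'}(\mathbf u')v'$, where $v\mapsto(\mathbf u',v')$ is an isomorphism from $U$ to $\A^l\times(U\cap\omega^{-1}U\omega)$. So the piece is an affine space with coordinates $(\mathbf u,\mathbf u',v')$, on which
$$g=P_{\mathbf w}(\mathbf u)P_{\mathbf w'}(\mathbf u')\,\beta_i,\qquad\beta_i\in t_i'U.$$
For $\beta\in tU$ we have $\beta P_\alpha(u)=P_\alpha(u^*)\beta^*$, where $\beta^*\in s_\alpha(t)U$ and $u\mapsto u^*$ is an invertible affine substitution depending regularly on $\beta$. In the product $g_1g_2$ we can therefore move $\beta_1$ to the right by a triangular change of coordinates. The corresponding piece of $\tilde X$ becomes the product of an affine space and a variety as in Step 1.\\

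\noindent\textbf{Step 3.} \emph{The variety $X$ is split.}

The variety $Y_i$ is smooth, and the projection $\pi_i:Y_i\to G$ is proper. Let $\mathcal B_i$ be the flag variety of the connected group $C_G(t_i)$, and put $\nu_i=\dim\mathcal B_i$. The semisimple elements of $t_iU$ form one $B$-class. So the reduced preimage $\tilde C_i$ of $C_i$ is $G/C_B(t_i)$. It is smooth of codimension $\nu_i$ in $Y_i$, and it is a bundle over $C_i$ with fibre $\mathcal B_i$. Its normal bundle restricts to the cotangent bundle of $\mathcal B_i$. Consider the maps of complexes on $G$
$$\Q_{\ell,C_i}(-\nu_i)[-2\nu_i]\longrightarrow R\pi_{i*}\Q_\ell\longrightarrow\Q_{\ell,C_i}(-\nu_i)[-2\nu_i].$$
The first is pullback to $\tilde C_i$ followed by the Gysin map. The second is restriction to $\tilde C_i$ followed by integration along the fibres. By the self-intersection formula, the composite is multiplication by $\pm\chi(\mathcal B_i)\neq0$. So the first complex is a direct summand of the second. We take the external product over $i$ and restrict to $g_1g_2g_3=1$. By proper base change, a shift and Tate twist of $H_c^*(X_{\overline L})$ is a direct summand of $H_c^*(\tilde X_{\overline L})$. Hence $X$ is split.\\

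By Lemma \ref{l:smooth}, the orbits of irreducible triples are connected components of $X_{\overline L}$, each irreducible of dimension $\dim G$. The sum of their top cohomology groups is a Tate twist of the permutation module on these orbits. Thus the composition factors of this permutation module are powers of the cyclotomic character. By the hypothesis on $L$, such a power is trivial if it has finite order. So the permutation action is trivial.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:cyc}]
By rigidity and Lemma \ref{l:smooth}, the three class dimensions add up to $2\dim G$, and the orbit of the triple is a connected component of $X$. The trace of each word is constant on this component. Lemma \ref{l:descent} shows that it lies in $L=\Q(\zeta_{2m})$.

By Weil's formula \cite{Weil}, $\dim H^1(T,\g)=\sum\dim C_i-2\dim G=0$. The Lie algebra of the Zariski closure of the image is a direct summand of $\g$. So the representation is locally rigid as a representation into this closure. Next, $T$ is the fundamental group of a smooth projective variety. Indeed, take a torsion-free normal subgroup $T_0$ of finite index. Serre's construction gives a simply connected smooth projective variety on which $T/T_0$ acts freely, and we divide its product with the upper half plane by $T$.

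By a result of Simpson \cite[Lemma 4.5]{Simpson}, a semisimple representation of such a group which is rigid in its Zariski closure underlies a complex variation of Hodge structure. In particular it preserves a nondegenerate Hermitian form. Hence $\overline V\cong V^*\cong V$, and the traces are real.
\end{proof}

We turn to Proposition \ref{p:two}. The following lemma holds in every characteristic other than $2$.

\begin{lem}\label{l:delta}
Let $(x,y,z)$ be a triple in $\Sp_{2n}$ such that $x$ and $y$ are semisimple and satisfy (\ref{e:special}). Then $\delta(x,y)^2=\Delta$. Moreover, $\delta(x,y)=0$ if and only if $\ker(x-\epsilon)\cap\ker(y-\eta)\neq0$.
\end{lem}

\begin{proof}
After changing signs we may assume that $\epsilon=\eta=1$. The adjoint $\Sigma^*$ is the pair of orthogonal projections onto $V_x$ and $V_y$, and it has determinant $\delta$. Take determinants in
$$x^{-1}-y=\Sigma\circ\big((x^{-1}-1)|_{V_x}\oplus(1-y)|_{V_y}\big)\circ\Sigma^* .$$
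This gives the first assertion. The intersection in the second is $\ker\Sigma^*$.
\end{proof}

Let $C_1,C_2$ be as in Table \ref{ta:types}, and put $M=C_1\times C_2$. Let $A\cong\A^n$ be the space of characteristic polynomials of elements of $G$. Let $\pi:M\to A$ send $(x,y)$ to the characteristic polynomial of $z=(xy)^{-1}$.

\begin{lem}\label{l:divisor}
Suppose that $\pi$ is smooth at no point of an irreducible hypersurface $M_0\subset M$. Then the pair $(C_1,C_2)$ is special, and $M_0$ is the zero set of $\delta$.
\end{lem}

\begin{proof}
Put $\Gamma=\langle x,y\rangle$, and suppose first that $\g^\Gamma=0$. By Lemma \ref{l:smooth}, the product map $M\to G$ is smooth at $(x,y)$ and $\dim z^G\geq\dim G-n$. So $z$ is regular. The map $G\to A$ is smooth at regular elements \cite[Theorem 1.5]{Steinberg}, and hence $\pi$ is smooth at $(x,y)$. It therefore suffices to study the pairs with $\g^\Gamma\neq0$.

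Let $\Omega$ be a homogeneous space for $G$. The elements of $C_1$ which fix a given point of $\Omega$ have codimension $\dim\Omega-\dim\Omega^x$, and similarly for $C_2$. So the pairs with a common fixed point have codimension in $M$ at least
$$\kappa(\Omega)=\dim\Omega-\dim\Omega^x-\dim\Omega^y.$$
Let $\Omega_i$ be the variety of totally isotropic $i$-spaces, which has dimension $2ni-i(3i-1)/2$. A component of $\Omega_i^x$ is a product with one term for each factor of the centralizer. A symplectic factor contributes an isotropic Grassmannian. A factor $\GL_m$ contributes the variety of mutually annihilating subspaces, of dimensions $s$ and $t$, in two dual $m$-spaces; this has dimension $s(m-s)+t(m-t)-st$. Taking maxima gives the entries of Table \ref{ta:types}, listed for $i=1,\dots,n$. We read off that
$$\kappa(\Omega_i)\geq1\ \text{ for all } i,\qquad\kappa(\Omega_i)\geq2\ \text{ for } 1<i<n.$$

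If $\Gamma$ centralizes a nontrivial torus, then it fixes a pair of isotropic $i$-spaces in duality, for some $i$. Such pairs form an open orbit $\Omega$ in $\Omega_i\times\Omega_i$, and $\kappa(\Omega)\geq2\kappa(\Omega_i)\geq2$.

Otherwise $\Gamma$ centralizes a nonzero nilpotent element $\xi\in\g$. Let $\xi^j$ be its last nonzero power. The image of $\xi^j$ is an invariant isotropic space, of dimension $i$ say. The case $1<i<n$ has codimension at least $2$. If $i=n$, then $j=1$, and the orbit $\Omega$ of $\xi$ is open in the cotangent bundle $T^*\Omega_n$. Since $x$ is semisimple, $(T^*\Omega_n)^x=T^*(\Omega_n^x)$, and similarly for $y$. Thus $\kappa(\Omega)\geq2\kappa(\Omega_n)\geq2$.

Finally let $i=1$. Then $\xi$ has a single Jordan block of the largest size $j+1$, so $j$ is odd. Hence $\xi^j$ is an element of $\g$ of rank one, of the form $v\mapsto(v,u)u$. It follows that $xu=\epsilon u$ and $yu=\eta u$ for some signs $\epsilon,\eta$. Counting in $\Omega_1$, we find that this condition has codimension at least
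$$2n+1-\dim\ker(x-\epsilon)-\dim\ker(y-\eta).$$
This is at least $2$ unless (\ref{e:special}) holds. In that case the condition defines the zero set of $\delta$. This set is irreducible, since $G$ is transitive on the nonzero vectors with connected stabiliser.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:two}]
We may assume that the open set $M^\circ$ of irreducible pairs is nonempty, and that $\epsilon=\eta=1$ if the pair is special. The quotient $Y=M^\circ/G$ is irreducible of dimension $n$. As $\pi$ is smooth on $M^\circ$, the map $Y\to A$ has finite fibres. Put $E=\C(Y)$.

Let $D'$ be the torus with coordinates $s_1,\dots,s_n$, and map it to $A$ by taking the polynomial with roots $s_j^{\pm2}$. Then $A=D'/\Lambda$, where $\Lambda=\Lambda_0\wr{\rm Sym}_n$ and $\Lambda_0$ is the four-group of maps $s\mapsto\pm s^{\pm1}$. Put $L=\C(D')$. An embedding $E\to\overline L$ over $\C(A)$ corresponds to an orbit of irreducible triples over $\overline L$ in which $z$ has eigenvalues $s_j^{\pm2}$. By Lemma \ref{l:descent} this orbit is Galois stable, so the image of $E$ lies in $L$. Hence $E=L^H$ for a subgroup $H$ of $\Lambda$.

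The ring $\C[D']^H$ is integral over $\C[A]$, and $M$ is normal. So $\pi$ factors as
$$M\longrightarrow D'/H\longrightarrow A.$$
If $\pi$ is smooth at a point, then $D'/H\to A$ is \'etale at its image. Indeed, a local analytic section of $\pi$ gives a local section of this finite map, and the normal variety $D'/H$ is locally irreducible.

Suppose that $\gamma\in\Lambda\setminus H$ fixes pointwise an irreducible hypersurface $\Pi\subset D'$, with equation $f$. Then $D'/H\to A$ is ramified along the image of $\Pi$, so it is \'etale at no point of this image. The image is the zero set of $f_1=\prod_{h\in H}h(f)$. Now $M$ is homogeneous under $G\times G$, so its invertible regular functions are constant. Therefore $f_1$ vanishes on a nonempty hypersurface of $M$, and $\pi$ is nowhere smooth on this hypersurface. By Lemma \ref{l:divisor} the pair is special, and $f_1$ and $\delta$ have the same irreducible zero set. So some powers of $f_1$ and $\delta$ are proportional. By Lemma \ref{l:delta}, the function $\det(1-z)=\prod(2-s_j^2-s_j^{-2})$ vanishes on $\Pi$. That is, $\Pi$ is one of the hypersurfaces $s_j=\pm1$.

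It follows that $H$ contains the reflections
$$(s_i,s_j)\mapsto(\lambda s_j,\lambda s_i)\quad(\lambda\in\Lambda_0),\qquad s_j\mapsto-s_j^{-1}.$$
These generate a subgroup of index $2$ in $\Lambda$. If the pair is not special, then $H$ also contains $s_j\mapsto s_j^{-1}$. In that case $H=\Lambda$, and $Y\to A$ is birational. If the pair is special, then $\Delta$ is a polynomial of degree one on $A$, so $E=\C(A)(\delta)$. In that case $Y$ maps birationally to the smooth double cover $\delta^2=\Delta$ of $A$. By Zariski's main theorem, a birational morphism with finite fibres to a smooth variety is injective. This proves the proposition.
\end{proof}

\section{$(a,b,c)$-generation for $\Sp_{2n}(p^r)$ and $\PSp_4(p^r)$}\label{s:sp}

In this section $p$ is odd, and we prove the following result.

\begin{prop}\label{p:C}
Theorems \ref{t:exact} and \ref{t:bound} hold in case (iii) of Theorem \ref{t:class}.
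\end{prop}

Put $m={\rm lcm}(a,b,c)$. Let $R$ be the complete discrete valuation ring obtained by adjoining the $2m$-th roots of unity to the Witt vectors of $K$. Its residue field is $K$, and we fix an embedding of $R$ in $\C$.

\begin{lem}\label{l:lift}
Let $u$ divide $m$, and let $p^s$ be the $p$-part of $u$. An element $g\in\Sp_{2n}(K)$ with $g^u=\varepsilon\in\{\pm1\}$ lifts to an element $\hat g\in\Sp_{2n}(R)$ with $\hat g^u=\varepsilon$. The lift can be chosen so that, for $\lambda=\pm1$, the multiplicity of $\lambda$ in $\hat g$ is the number of Jordan blocks of $g$ of size $p^s$ with eigenvalue $\lambda$.
\end{lem}

\begin{proof}
Conjugacy in $\Sp_{2n}(K)$ is determined by the Jordan form, and $\Sp_{2n}(R)\to\Sp_{2n}(K)$ is surjective. So it suffices to treat two cases: $g$ has two blocks of size $j$ with eigenvalues $\lambda$ and $\lambda^{-1}$, or $g$ has one block of even size $j$ with eigenvalue $\lambda=\pm1$. In both cases $j\leq p^s$. The polynomial $t^u-\varepsilon$ has $p^s$ roots in $R$ which reduce to $\lambda$. Choose $j$ of them, avoiding $\pm1$ unless $j=p^s$, and let $f$ be the monic polynomial with these roots.

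In the first case we let $t$ act on the sum of $R[t]/(f)$ and its dual. In the second case $j<p^s$, and we choose the roots in inverse pairs. Then $R[t]/(f)$ is free with basis $1,t$ over the subring $R'$ generated by $\tau=t+t^{-1}$. Multiplication by $t$ has determinant $1$ over $R'$. The determinant form over $R'$, followed by the coefficient of $\tau^{j/2-1}$, is a perfect alternating form over $R$ which is preserved by $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:C}]
Let $(x,y,z)$ be a generating triple. Lift its members by Lemma \ref{l:lift}, with $u=a,b,c$. By Lemma \ref{l:smooth}(i) and Hensel's lemma, we can conjugate $\hat x$ and $\hat y$ by elements congruent to $1$ so that $\hat x\hat y\hat z=1$. The lifted triple is irreducible, since its reduction is. The pair $(G,(a,b,c))$ is rigid over $\C$. So Lemma \ref{l:smooth} shows that each lifted class has the largest dimension allowed by the order condition.

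We first prove Theorem \ref{t:exact}. For the pairs in the middle column of Table \ref{ta:sp}, the semisimple classes of largest dimension for $a$ and $b$ are among those in Table \ref{ta:types}. This follows by comparing the centralizer dimensions $u(2u+1)+v(2v+1)+\sum m_j^2$.

We claim that the pair of lifted classes is special if and only if $(x,y,z)$ is special. If $p\nmid ab$ this is clear, since lifting preserves the multiplicities. Suppose that $p$ divides $a$ or $b$, and let $g$ be the corresponding member of the triple. If $\hat g$ has an eigenvalue $\pm1$ of multiplicity $2j$, then $g$ has $2j$ Jordan blocks of size at least $3$, so $n\geq3j$. In the list (\ref{e:list}) this leaves only $n=3$ and $g=y$, with two blocks of size $3$. But then $\hat y$ has type $[1;2]$. So the lifted pair is not special, and the claim holds.

Now take a second generating triple with the same characteristic polynomials. In the special case, assume also that it has the same value of $\delta$. By Lemma \ref{l:classes}, the two triples can be lifted into the same three classes. In the special case the two lifted values of $\delta$ have the same square and the same nonzero reduction, by Lemma \ref{l:delta}. As $p$ is odd, they are equal. By Proposition \ref{p:two} the lifts are conjugate over $\C$, so every word has the same trace on both. The same is then true of the original triples. Being irreducible, they are conjugate in $\GL(V)$, and hence in $\Sp(V)$ by Schur's lemma.

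Since $\delta=\pm\sqrt\Delta$, this proves the statements on conjugacy classes. In the special case $\delta\in\F_q$, because $V_x$ and $V_y$ are defined over $\F_q$. Put $k_1=k_0(\delta)$ in the special case and $k_1=k_0$ otherwise. The Frobenius automorphism over $k_1$ preserves all the invariants, so it maps the triple to a conjugate triple. Lemma \ref{l:field} gives $k=k_1$.\\

We now prove Theorem \ref{t:bound}. Suppose first that $G=\Sp_{2n}(K)$ and $m$ is even. This includes all the exceptional pairs. By Proposition \ref{p:cyc}, the traces of the lifted group lie in $R\cap\Q(\zeta_{2m}+\zeta_{2m}^{-1})$. The residue degree of $p$ in this number field is the order of $p$ in $(\Z/N\Z)^*/\{\pm1\}$, which is $e$. So the traces of $S$ lie in $\F_{p^e}$, and $r$ divides $e$.

In the remaining cases $n=2$ and $(a,b)=(2,3)$ or $(3,3)$, so Theorem \ref{t:exact} applies. The eigenvalues of $x,y,z$ are $N$-th roots of unity and occur in inverse pairs. Hence $k_0\subseteq\F_{p^e}$. If the triple is special, then $(a,b)=(3,3)$, and after changing signs $x^3=y^3=1$. Let $s_1^{\pm2},s_2^{\pm2}$ be the eigenvalues of $z$. Then (\ref{e:Delta}) gives
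$$\pm3\sqrt\Delta=(s_1-s_1^{-1})(s_2-s_2^{-1})=\big(s_1s_2+(s_1s_2)^{-1}\big)-\big(s_1s_2^{-1}+s_1^{-1}s_2\big).$$
Since $z^c=\pm1$, we have $(s_1s_2^{\pm1})^{2c}=1$. So $\sqrt\Delta\in\F_{p^e}$, as required.
\end{proof}

\section{$(2,4,5)$- and $(2,5,5)$-generation for $G_2(p^r)$}\label{s:g2}

In this section $G=G_2(K)$. We prove Theorem \ref{t:g2}, and with it the last case of Theorems \ref{t:exact} and \ref{t:bound}. As in \cite{Malle,LiLM,CL}, we compare a structure constant with the contributions of subgroups.

Let $p\neq5$. Let $\alpha$ be a short root and $\beta$ a long root orthogonal to it. An element of order $5$ is conjugate to $\alpha^\vee(\zeta)$ or $\beta^\vee(\zeta)$, where $\zeta$ has order $5$. On the six nonzero weight spaces of $V$ these have the respective eigenvalues
$$\zeta,\ \zeta,\ \zeta^{-1},\ \zeta^{-1},\ \zeta^2,\ \zeta^{-2}\qquad\text{and}\qquad\zeta,\ \zeta,\ \zeta^{-1},\ \zeta^{-1},\ 1,\ 1.$$
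Let $X(\zeta,\zeta')$ be the variety of triples $(x,y,z)$ in which $x$ is an involution and $y,z$ are conjugate to $\alpha^\vee(\zeta),\alpha^\vee(\zeta')$. For odd $p$ let $H=\SL_2\circ\SL_2$ be the centralizer of an involution.

\begin{lem}\label{l:g2}
Let $p\geq7$. No triple in $X=X(\zeta,\zeta')$ lies in a proper parabolic subgroup. The variety $X$ consists of two $G$-orbits, and exactly one of them contains a triple in $H$.
\end{lem}

\begin{proof}
Suppose that a triple lies in a maximal parabolic subgroup, and project it to the Levi factor $\GL_2$. The image of $x$ is an involution whose determinant has order dividing $5$, so it is $-1$. Then the image of $y$ has even order, which is absurd. Hence every triple in $X$ has a finite centralizer, and every orbit has dimension $14$.

The three classes have dimensions $8$, $10$, $10$ and connected centralizers. Let $Q$ tend to infinity through the powers of $p$ with $Q\equiv1\pmod{60}$. By the Frobenius formula,
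$$|X(\F_Q)|=(1+o(1))\,Q^{14}\sum_{\chi\in{\rm Irr}(G_2(Q))}\frac{\chi(x)\chi(y)\chi(z)}{\chi(1)}.$$
We estimate the sum from the character table \cite{CR}. For every $\chi$ we have $\chi(x)=O(Q^2)$ and $\chi(y),\chi(z)=O(Q)$.

Apart from a bounded number, the characters fall into boundedly many families $\pm R_L^G(\theta\psi)$. Here $L$ is a maximal torus or a form of a Levi subgroup $\GL_2$, the character $\psi$ is trivial or Steinberg, and $\theta$ runs over the linear characters of $L(Q)$ in general position. By the character formula \cite[Chapter 12]{DM}, the value at a semisimple element $g$ is
$$\sum_{g'}\pm\,[C_G(g')(Q):C_L(g')(Q)]_{p'}\,\psi(g')\,\theta(g').$$
The sum is over the $L(Q)$-classes of conjugates $g'$ of $g$, and the signs do not depend on $\theta$. So a family contributes boundedly many terms $u\sum_\theta\theta(x'y'z')$, with $u=O(Q^4/\chi(1))$. There are three cases.
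\begin{enumerate}[(a)]
\item $L$ is a torus. Then $u=O(Q^{-2})$. The element $x'y'z'$ has even order, so the sum over all linear characters vanishes. Only $O(Q)$ of them are not in general position.
\item $L$ is not a torus, and either $\psi$ is Steinberg or $x'$ is central in $L$. Then $u=O(Q^{-2})$, and there are $O(Q)$ characters $\theta$.
\item $L$ is not a torus, $\psi=1$, and $x'$ is not central. Then $u=O(Q^{-1})$. Since $\det x'=-1$, we have $\det(x'y'z')\neq1$, and the sum over $\theta$ is $O(1)$.
\end{enumerate}
Each family therefore contributes $O(Q^{-1})$. The remaining characters have degree of order at least $Q^5$, except for three, of degrees $1$, $Q^3+1$ and $Q^4+Q^2+1$. The second of these takes the value $Q+1$ at each of $x,y,z$. The third takes values $O(Q)$ at all three elements. Hence the sum is $2+O(Q^{-1})$. By the Lang--Weil estimate, $X$ has dimension $14$ and has two components of this dimension. So $X$ consists of two orbits.

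As an $H$-module, $V={\rm Sym}^2V_1\oplus(V_1\otimes V_2)$, where $V_1,V_2$ are the natural modules of the factors. Given a triple of $X$ in $H$, write $y=(y_1,y_2)$ and $z=(z_1,z_2)$ with $y_i^5=z_i^5=1$. Both pairs $(y_i,z_i)$ are irreducible, since the triple lies in no parabolic subgroup. As $x$ is an involution, $\tr(y_iz_i)=0$. Comparing eigenvalues on $V$ shows that $y_1$ has eigenvalues $\zeta^{\pm2}$ and $y_2$ has eigenvalues $\zeta^{\pm1}$, and similarly for $z$. These traces determine both pairs up to conjugacy. Conversely, pairs with these traces exist and give a triple in $X$.
\end{proof}

We call the orbit which meets $H^3$ the \emph{first orbit}, and the other one the \emph{second orbit}. The triples in the first orbit are reducible on $V$.

\begin{proof}[Proof of Theorem \ref{t:g2}]
We may assume that $q>2$. Suppose that $(x,y,z)$ is a generating $(2,4,5)$-triple. The subgroup $\langle z,xzx\rangle$ is normal, so $(y^2,z,xzx)$ is a generating $(2,5,5)$-triple whose last two members are conjugate. It therefore suffices to study $(2,5,5)$-triples, and to exclude those with $y$ conjugate to $z$. By \cite{LiLM} we may assume that $p\neq5$. Let $(x,y,z)$ be a generating $(2,5,5)$-triple.

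If $p=2$, then $\dim V=6$. The $\GL_6$-classes of $x,y,z$ have dimensions at most $18$, $26$, $26$. So equality holds in Lemma \ref{l:linear}, the element $x$ has three Jordan blocks of size $2$, and $y,z$ have no eigenvalue $1$. For any two classes of elements of order $5$ in $\SL_2(K)$, there is a triple consisting of a transvection and elements of these classes. A direct sum of three such triples has the same Jordan forms as $(x,y,z)$. It is reducible, which contradicts Lemma \ref{l:linear}.

Let $p$ be odd. The $\GL_7$-classes of an involution, of $\alpha^\vee(\zeta)$ and of $\beta^\vee(\zeta)$ have dimensions $24$, $38$ and $32$. Since $24+38+32<96$, Lemma \ref{l:linear} shows that the triple lies in some $X(\zeta,\zeta')$. If $p=3$, the graph automorphism of $G_2(q)$ interchanges the two kinds of elements of order $5$. Applying it to the triple gives a contradiction.

Now let $p\geq7$, so that a generating triple lies in a second orbit. Let $P\cong{\rm PGL}_2(K)$ be the principal subgroup, which acts on $V$ as the sixth symmetric power. Its two classes of elements of order $5$ lie in the classes of $\alpha^\vee(\zeta)$ and $\alpha^\vee(\zeta^2)$. So $X(\zeta,\zeta')$ contains exactly one $P$-class of triples in $P$.

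Suppose that $\zeta'=\zeta^{\pm1}$. The group ${\rm Alt}_5$ has no $(2,5,5)$-triple whose last two members are conjugate. By Dickson's classification, the triple in $P$ generates some ${\rm PSL}_2(p^s)$, which is irreducible on $V$. So this triple represents the second orbit, and no triple in $X(\zeta,\zeta')$ generates $G_2(q)$. This proves the assertion on $(2,4,5)$.

Suppose that $\zeta'=\zeta^{\pm2}$. The triple in $P$ now generates ${\rm Alt}_5$, which acts on $V$ with irreducible summands $V_3$ and $V_4$ of dimensions $3$ and $4$. Since $\wedge^2V_3\cong V_3$, the space $K\oplus V_3$ is a quaternion subalgebra of the octonions. Its stabiliser is conjugate to $H$. So this triple represents the first orbit.

Put $\F_{q_1}=\F_p(\sqrt5)$. The three classes and the first orbit are defined over $\F_{q_1}$, and hence so is the second orbit. By Lang's theorem, the second orbit contains a triple $(x,y,z)$ which generates a subgroup $\Gamma$ of $G_2(q_1)$. Thus $G_2(q)$ is a $(2,5,5)$-group if and only if it is conjugate to such a group $\Gamma$. As $\tr(y)=\zeta+\zeta^{-1}$ generates $\F_{q_1}$, this forces $q=q_1$.

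By Kleidman \cite{Kleidman}, a maximal subgroup of $G_2(q_1)$ of order divisible by $5$ is a subfield subgroup, or is $J_1$ with $q_1=11$, or lies in a parabolic subgroup or in a conjugate of $H$, $P$ or $\SL_3.2$. The trace of $y$ excludes the subfield subgroups. We have already excluded the parabolic subgroups, $H$ and $P$. If $\Gamma\leq\SL_3.2$, then $y$ and $z$ lie in $\SL_3$, and each has a $2$-dimensional eigenspace on its natural module. They then have a common eigenvector, so $\Gamma$ lies in a parabolic subgroup, which is impossible. Hence $\Gamma=G_2(q_1)$ if $p\neq11$.

Finally let $p=11$. The elements of order $5$ in $J_1<G_2(11)$ have traces $\zeta+\zeta^{-1}$ on $V$, as one sees from the matrices in \cite{Janko}. So they are conjugate to elements $\alpha^\vee(\zeta)$. The character table \cite{Atlas} gives $\frac52|J_1|$ triples of type $(2A,5A,5B)$ and $\frac32|J_1|$ triples of type $(2A,3A,5A)$. Each triple of the latter type generates a subgroup ${\rm Alt}_5$, and each such subgroup contains $60$ triples of each type. So some triple of type $(2A,5A,5B)$ does not generate ${\rm Alt}_5$, and it lies in the second orbit. The same holds with $5A$ and $5B$ interchanged. Thus $\Gamma$ is conjugate to a subgroup of $J_1$, and $G_2(11)$ is not a $(2,5,5)$-group.
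\end{proof}

The proof shows that the generating triples with given characteristic polynomials form a single orbit, and that $\F_q=\F_p(\zeta+\zeta^{-1})=k_0$. This field lies in $\F_{p^e}$ because $5$ divides $N$. Together with Propositions \ref{p:A} and \ref{p:C}, this completes the proofs of Theorems \ref{t:exact} and \ref{t:bound}.

\end{document}
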